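\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kcsp}{\textsc{Max-$k$CSP}}
\newcommand{\kand}{\textsc{Max-$k$AND}}
\newcommand{\tand}{\textsc{Max-$2$AND}}
\newcommand{\mcut}{\textsc{Max-Cut}}

\title{Tight Space Bounds for Learning-Augmented Streaming Max-CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider single-pass algorithms that estimate the value of a Max-$k$CSP instance with the help of noisy predictions, each of which matches a fixed optimal assignment with advantage $\eps$ over a random guess. For Boolean instances of fixed arity $k\ge3$, Dong, Peng, Vakilian, Velusamy, and Xu (2026) obtained a $(1-\eta)$-approximation with failure probability $\delta$ in $\exp(O(\eps^{-2k}\eta^{-2}\log(1/\delta)))$ words. We reduce the space to $(1/\eps)^{O(1/\eta)}\log(1/\delta)$ words, and our algorithm extends to every fixed alphabet and to repeated constraints. We then show that this is optimal up to the constant in the exponent: for every $k\ge3$ and every $\eps$ bounded away from $1/2$, one needs $(1/\eps)^{\Omega(1/\eta)}$ bits. The same lower bound holds for Max-Cut in multigraphs. Finally, we prove that for $k\ge3$ the algorithm must know $\eps$ to within a factor $1\pm O(\eta)$, or else use $\Omega(\sqrt{\eta n})$ bits on instances with $n$ variables.
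\end{abstract}

\section{Introduction}

In a Maximum Constraint Satisfaction Problem (Max-CSP), each of $m$ constraints involves a few of $n$ variables, and the value of the instance is the largest number of constraints that can hold together. When the constraints arrive in a stream, this value is hard to estimate. Even for \mcut, improving on the trivial factor $1/2$ by a constant takes $\Omega(n)$ space~\cite{KK19}.

Predictions can remove this obstacle. In the model of~\cite{CDGLP24,GMM25}, an \emph{$\eps$-accurate oracle} reports the value of each Boolean variable in some optimal assignment, and each report is independently correct with probability $1/2+\eps$. Dong, Peng, and Vakilian~\cite{DPV25} used such an oracle to beat the factor $1/2$ for \mcut\ in $\poly(1/\eps)$ words.

The closest work to ours is that of Dong, Peng, Vakilian, Velusamy, and Xu~\cite{DPVVX26}. They obtain a $(1-\eta)$-approximation, with probability $1-\delta$, for every \emph{simple} Boolean instance, meaning one without repeated constraints. In insertion-only streams they use $\poly(1/\eps,1/\eta,1/\delta)$ words for arity $k=2$, and
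\begin{equation}\label{eq:old}
\exp\big(O(k^3\eps^{-2k}\eta^{-2}\log(16/\delta))\big)
\end{equation}
words for $k\ge3$. Their algorithms need an estimate of $\eps$ with relative error $O(\eta)$. They ask whether a coarser estimate suffices, and whether the model extends to larger alphabets.

One would hope that polynomial space suffices at every arity. We show that this is true for the dependence on $1/\eps$ and false for the dependence on $1/\eta$.

\subsection{Our results}

Our first result is an algorithm for all arities and alphabets. The $q$-ary oracle is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:upper}
Fix $k,q\ge2$. Let $\eps\in(0,1-1/q]$ and $\eta,\delta\in(0,1)$. Given an $\eps$-accurate oracle for a \kcsp\ instance over an alphabet of size $q$, possibly with repeated constraints, a single-pass algorithm outputs a $(1-\eta)$-approximation of its value with probability at least $1-\delta$. It uses
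\begin{enumerate}
\item[(1)] $(2/\eps)^{O(1/\eta)}\log(4/\delta)$ words in insertion-only streams;
\item[(2)] $(2/\eps)^{O(1/\eta)}\poly(\log n,\log(4/\delta))$ words in dynamic streams.
\end{enumerate}
In place of $\eps$, it suffices to know some $\eps'$ with $|\eps'-\eps|\le \eta\eps/(18kq^k)$.
\end{theorem}

Our second result is a matching lower bound. It holds already for simple Boolean instances and insertion-only streams.

\begin{theorem}\label{thm:lower}
For every $\eps_1<1/2$ there are $c,C,\eta_0>0$ with the following property. Let $0<\eps\le\eps_1$, $0<\eta\le\eta_0$, $k\ge3$ and $n\ge k\eps^{-C/\eta}$. Every single-pass algorithm that, given an $\eps$-accurate oracle, $(1-\eta)$-approximates simple \kand\ instances on $n$ variables with probability at least $2/3$ uses at least $\eps^{-c/\eta}$ bits.

The same holds, for $n\ge\eps^{-C/\eta}$, for \tand\ with repeated constraints and for \mcut\ in multigraphs.
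\end{theorem}

Thus, for every fixed $k\ge3$ and $\eps$ bounded away from $1/2$, the space complexity of Boolean \kcsp\ is $(1/\eps)^{\Theta(1/\eta)}$, up to the word size. Our third result shows that the remaining hypothesis of Theorem~\ref{thm:upper}, an accurate estimate of $\eps$, cannot be dropped.

\begin{theorem}\label{thm:unknown}
Let $k\ge3$, $\eta>0$, $\eps'\le1/8$ and $0<\eps\le(1-50\eta)\eps'$ with $\eps'>0$. Let $n\ge Ck/\eta$ for a sufficiently large absolute constant $C$. Suppose that a single-pass algorithm $(1-\eta)$-approximates simple \kand\ instances on $n$ variables with probability at least $2/3$, both when its oracle is $\eps$-accurate and when it is $\eps'$-accurate, without being told which. Then it uses $\Omega(\sqrt{\eta n/k})$ bits.
\end{theorem}

\textbf{Comparison to earlier algorithms with predictions.}
Compared with~\eqref{eq:old}, the dependence on $1/\eps$ drops from exponential to polynomial. The dependence on $1/\delta$ becomes logarithmic, and the exponent becomes linear in $1/\eta$. For simple Boolean instances of arity two, the algorithm of~\cite{DPVVX26} has a better dependence on $\eta$ than ours. Theorem~\ref{thm:lower} shows that both of its restrictions, simplicity and arity two, are necessary for polynomial space. Theorem~\ref{thm:upper} answers the question of~\cite{DPVVX26} about larger alphabets, and Theorem~\ref{thm:unknown} answers their question about estimating $\eps$ for every $k\ge3$.

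\subsection{Related work}

\textbf{Streaming CSPs.}
Hidden matching problems~\cite{GKKRW08,VY11} underlie the early lower bounds for streaming \mcut~\cite{KK15,KKS15}, and we also reduce from them. See~\cite{ABF26,FMW26,STV26} for recent algorithms and lower bounds for general CSPs. These works concern algorithms without predictions. The new difficulty in our lower bounds is that the algorithm sees a noisy copy of an optimal assignment of the hard instance.

\textbf{CSPs with predictions.}
Polynomial-time algorithms in this model appear in~\cite{CDGLP24,GMM25}, and conditional hardness results appear in~\cite{GMM25}. Both papers also study a stronger oracle that reveals a random subset of the optimal assignment. Our proof of Theorem~\ref{thm:lower} goes through that oracle.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and Boolean values are $0$ and $1$. A word has $O(\log(nm))$ bits. The standard results that we cite are stated in Appendix~\ref{app}.

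\subsection{Problem definitions}

\begin{problem}[\kcsp]
An instance $\Psi$ is a list of $m$ constraints on $n$ variables with values in $[q]$. A constraint $(f,\mathbf j)$ applies a predicate $f:[q]^k\to\{0,1\}$, not identically zero, to $k$ distinct variables $x_{j_1},\dots,x_{j_k}$. Let $\val_\Psi(\sigma)$ be the \emph{fraction} of constraints satisfied by $\sigma$. The goal is to estimate $\opt=m\cdot\max_\sigma\val_\Psi(\sigma)$.
\end{problem}

A $(1-\eta)$-approximation is a number in $[(1-\eta)\opt,\opt]$. A random assignment shows that $\opt\ge m/q^k$. In \kand, the variables are Boolean and each constraint is a conjunction of $k$ literals. Such an instance is simple if no two constraints have the same set of literals.

To \emph{pad} a conjunction of $r\le k$ literals, take $k-r$ variables used nowhere else and append them with each of the $2^{k-r}$ sign patterns. Exactly one of the resulting conjunctions holds if the original does, and none holds otherwise. In particular, the new variables do not affect the number of satisfied constraints.

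\textbf{Streaming model.}
Constraints arrive in an arbitrary order, and in a dynamic stream they may also be deleted. In dynamic streams we assume that copies of a repeated constraint carry distinct identifiers from a range of size $\poly(n)$.

\textbf{Prediction model.}
Fix an optimal assignment $\sigma^*$. An $\eps$-accurate oracle provides independent labels $Y_1,\dots,Y_n$, where $\Pr[Y_i=\sigma_i^*]=1/q+\eps$ and the other $q-1$ symbols are equally likely. Equivalently,
\[
\Pr[Y_i=a]=\rho\,\one[a=\sigma^*_i]+(1-\rho)/q,\qquad \rho=q\eps/(q-1).
\]
For $q=2$ this is the oracle of~\cite{DPVVX26}. An algorithm may read any label at any time for free. It must succeed for every instance and every choice of $\sigma^*$, and hence also when these are random.

In \emph{$\rho$-subset advice}~\cite{GMM25}, each pair $(i,\sigma_i^*)$ is revealed independently with probability $\rho$. Discarding pairs at random lowers $\rho$. For $q=2$, filling in the unrevealed values uniformly turns $2\eps$-subset advice into an $\eps$-accurate oracle.

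\section{Technical overview}

\textbf{Separating the degrees.}
As in~\cite{DPVVX26}, we enumerate the assignments to a set $H$ of high-degree variables. We replace each low-degree variable by an unbiased estimate of its optimal value. Maximizing over $H$ can overfit the noise in these estimates. We prevent this by leaving a gap of ratio $\poly(1/\eps)$ between high and low degrees, and discarding the constraints that meet the gap. By the usual shifting argument, one of $O(1/\eta)$ consecutive gaps is cheap to discard. This gives $|H|\le(1/\eps)^{O(1/\eta)}\log(1/\delta)$. The streaming algorithm then runs this estimator on a uniform sample of constraints.

\textbf{An instance with no cheap gap.}
The hard instance has $T=\Theta(1/\eta)$ layers of equal total weight. Each layer is a randomized encoding of the previous one and is larger by a factor $(1/\eps)^{\Omega(1)}$. The first layer is a single bit $b$, which determines the optimum. We need two properties.
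\begin{enumerate}
\item Changing $b$ must cost a constant fraction of the weight of one layer, independently of $T$. We get this by distance amplification with expanders~\cite{ABNNR92}.
\item The predictions must not reveal $b$. We get this from secret sharing with random linear codes~\cite{CCGHV07}. We track the leakage by a product bound, like the bounds for local stochastic noise in fault tolerance~\cite{Got14}.
\end{enumerate}
The last layer is tied to a hidden matching, so reading it requires space polynomial in its size.

\textbf{Hiding the accuracy.}
For Theorem~\ref{thm:unknown}, a switch variable chooses between a hidden matching instance and a fixed reward. When the fixed reward is better, all other variables are irrelevant. The oracle may then describe \emph{any} assignment to them. We choose one for which an $\eps'$-accurate oracle imitates an $\eps$-accurate oracle for the other case.

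\section{Our algorithm for \kcsp}

Fix $\gamma\in(0,1)$. Suppose that we know $\hat\eps\le1-1/q$ with $(1-\gamma/k)\hat\eps\le\eps\le\hat\eps$. Set
\[
\Lambda=\frac2{\hat\eps},\qquad R=16\Lambda^{2k}\ln q,\qquad J=\Big\lceil\frac{3k}\gamma\Big\rceil,\qquad h=2R^J\ln\frac4\delta,
\]
and let $\tau_a=\gamma R^{-a}/\ln(4/\delta)$ for $a\in\mathbb Z$.

\subsection{Offline algorithm}

Let $\hat\rho=q\hat\eps/(q-1)$ and $\lambda=\eps/\hat\eps$. For $a\in[q]$, define
\[
Z_i(a)=\frac{\one[Y_i=a]-(1-\hat\rho)/q}{\hat\rho}.
\]
For $q=2$ this is the decoder of~\cite{DPVVX26}. Direct calculation gives
\begin{equation}\label{eq:Z}
\E Z_i(a)=\lambda\,\one[a=\sigma_i^*]+\frac{1-\lambda}q,\qquad \sum_a|Z_i(a)|\le\Lambda.
\end{equation}

\begin{algorithm}[ht]
\caption{Offline estimator for an instance $\Phi$}\label{alg}
\begin{algorithmic}[1]
\State Let $d_i$ be the fraction of constraints of $\Phi$ that contain $x_i$.
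\State For $a\in\mathbb Z$, let $\mu_a$ be the sum of the $d_i$ with $\tau_{a+1}<d_i\le\tau_a$.
\State Choose $j\in\{0,\dots,J-1\}$ minimizing $\nu_j=\sum_a2^{-|a-j|}\mu_a$.
\State Set $H=\{i:d_i>\tau_j\}$ and $L=\{i:d_i\le\tau_{j+1}\}$.
\State Let $\Phi'$ consist of the constraints whose variables all lie in $H\cup L$.
\State \textbf{return} $\max_{\alpha\in[q]^H}D(\alpha)$, where
\[
D(\alpha)=\frac1{|\Phi|}\sum_{(f,\mathbf j)\in\Phi'}\ \sum_{\mathbf a\in[q]^k}f(\mathbf a)\prod_{t:j_t\in H}\one[a_t=\alpha_{j_t}]\prod_{t:j_t\in L}Z_{j_t}(a_t).
\]
\end{algorithmic}
\end{algorithm}

Write $\sigma^\alpha$ for the assignment that equals $\alpha$ on $H$ and $\sigma^*$ elsewhere. The next statement does not require $\sigma^*$ to be optimal for $\Phi$.

\begin{proposition}\label{prop:offline}
For every nonempty instance $\Phi$, Algorithm~\ref{alg} has $|H|\le h$. With probability at least $1-\delta/2$ over the labels, $|D(\alpha)-\val_\Phi(\sigma^\alpha)|\le3\gamma$ for all $\alpha\in[q]^H$.
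\end{proposition}

\begin{lemma}\label{lem:gap}
The chosen index satisfies $\mu_j\le\gamma$, $|H|\le2\gamma/\tau_j$, and $\sum_{i\in L}d_i^2\le2\gamma\tau_j/R$.
\end{lemma}
\begin{proof}
Since $\sum_a\mu_a=k$, we have $\sum_{j'\in\mathbb Z}\nu_{j'}=3k$. Hence $\mu_j\le\nu_j\le3k/J\le\gamma$.

Suppose that $\tau_{a+1}<d_i\le\tau_a$, and recall that $R\ge2$. If $a<j$, then $\tau_j\le2\cdot2^{-|a-j|}d_i$. Summing over $H$ gives $\tau_j|H|\le2\nu_j$. If $a>j$, then $d_i\le2\cdot2^{-|a-j|}\tau_{j+1}$. Multiplying by $d_i$ and summing over $L$ gives $\sum_{i\in L}d_i^2\le2\tau_{j+1}\nu_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:offline}]
Lemma~\ref{lem:gap} gives $|H|\le2\gamma/\tau_J=h$. Fix $\alpha$.

By~\eqref{eq:Z} and independence, the expected contribution of a constraint of $\Phi'$ is the probability that it holds after each variable of $L$ in $\sigma^\alpha$ is resampled uniformly with probability $1-\lambda$. Resampling changes this contribution by at most $k(1-\lambda)\le\gamma$. The discarded constraints form a fraction at most $\mu_j\le\gamma$. Thus $|\E D(\alpha)-\val_\Phi(\sigma^\alpha)|\le2\gamma$.

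Each constraint contributes at most $\Lambda^k/|\Phi|$ to $D(\alpha)$ in absolute value. So changing $Y_i$ changes $D(\alpha)$ by at most $c_i=2\Lambda^kd_i$. By Lemma~\ref{lem:gap},
\[
\sum_{i\in L}c_i^2\le\frac{8\Lambda^{2k}\gamma\tau_j}R=\frac{\gamma\tau_j}{2\ln q}.
\]
Fact~\ref{fact:bd} now gives $\Pr[|D(\alpha)-\E D(\alpha)|>\gamma]\le2\exp(-4\gamma\ln q/\tau_j)$. There are at most $\exp(2\gamma\ln q/\tau_j)$ choices of $\alpha$. Since $2\ln q\ge1$, the total failure probability is at most $2\exp(-\gamma/\tau_0)=\delta/2$.
\end{proof}

\subsection{Our algorithm in insertion-only and dynamic streams}

Let $\Phi$ consist of
\[
s=\big\lceil Ch\gamma^{-2}\ln(kq/\gamma)\big\rceil
\]
independent uniform constraints of $\Psi$, where $C$ is a large absolute constant. The set $H$ will depend on this sample. We handle the dependence by a sample compression argument~\cite{LW86}. Put $v=\opt/m$.

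\begin{lemma}\label{lem:sample}
With probability at least $1-\delta/4$, we have $\val_\Phi(\sigma^*)\ge v-\gamma$, and $\val_\Phi(\sigma)\le v+2\gamma$ for every $\sigma$ that differs from $\sigma^*$ in at most $h$ variables.
\end{lemma}
\begin{proof}
Only changes to variables occurring in $\Phi$ matter. They can be described by at most $h$ triples in $[s]\times[k]\times[q]$, each giving a sample index, a position in that constraint, and a new symbol. There are at most $(eskq/h)^h$ descriptions.

Fix a description, and resolve any conflicts between its triples by a fixed rule. Condition on the at most $h$ sampled constraints that it mentions. This determines $\sigma$. The other sampled constraints are independent, and each is satisfied by $\sigma$ with probability at most $v$. By Fact~\ref{fact:bd}, $\val_\Phi(\sigma)\le v+\gamma+h/s\le v+2\gamma$ except with probability $2e^{-2\gamma^2s}$. The inequality for $\sigma^*$ fails with at most the same probability. For large $C$, the total is
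\[
2\big(1+(eskq/h)^h\big)e^{-2\gamma^2s}\le e^{-h}\le\delta/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\gamma=\eta/(9q^k)$ and $\theta=\gamma/(2k)$. By assumption $|\eps'-\eps|\le\theta\eps$, so $\hat\eps=\min\{1-1/q,\ \eps'/(1-\theta)\}$ satisfies $(1-\gamma/k)\hat\eps\le\eps\le\hat\eps$.

During the stream, count $m$ and draw $\Phi$. If $m=0$, output $0$. Otherwise run Algorithm~\ref{alg} on $\Phi$ to obtain a number $D^*$, and output $m(D^*-5\gamma)$.

The sample is independent of the labels, so Proposition~\ref{prop:offline} and Lemma~\ref{lem:sample} both apply. Their conclusions hold together with probability at least $1-3\delta/4$. In that case $D^*\le v+5\gamma$, and taking $\alpha=\sigma^*|_H$ gives $D^*\ge v-4\gamma$. The output therefore lies between $\opt-9\gamma m\ge(1-\eta)\opt$ and $\opt$.

Substituting the parameters gives
\[
s\le\Big(\frac{2\ln q}{\eps}\Big)^{O(k^2/\gamma)}\ln\frac4\delta,
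\]
with an absolute constant in the exponent. In insertion-only streams we draw $\Phi$ with $s$ independent reservoirs of size one. In dynamic streams we use $s$ independent $\ell_0$-samplers (Fact~\ref{fact:l0}), each with error $\delta/(4s)$. This adds $\delta/4$ to the failure probability. The assignments $\alpha$ are enumerated one at a time, so post-processing needs no more space, up to constants. For fixed $k$ and $q$ we obtain the stated bounds.
\end{proof}

\section{The space lower bound}

We first treat \tand\ with repeated constraints and subset advice. Alice holds the first part of the stream and Bob holds the rest. Both see the advice and share random coins, and Alice sends one message to Bob.

\begin{proposition}\label{prop:core}
There are absolute constants $\rho_0\in(0,1/4]$ and $c_0,C_0>0$ such that the following holds for all $0<\rho\le\rho_0$ and integers $T\ge1$. There are integers $N,m,V$ with
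\[
\rho^{-c_0T}\le N\le\rho^{-C_0T},\qquad V\le m\le C_0TN,
\]
and a distribution of \tand\ instances with optimal assignments $\sigma^*$, such that:
\begin{enumerate}
\item[(1)] each instance has $m$ constraints, a fixed number of which belong to Alice, and at most $C_0TN$ variables;
\item[(2)] $\opt\in\{V,V-N\}$;
\item[(3)] every protocol that determines $\opt$ with error at most $1/3$, given $\rho$-subset advice for $\sigma^*$, sends $\Omega(\sqrt N)$ bits.
\end{enumerate}
\end{proposition}

\subsection{The layered code}

By Fact~\ref{fact:exp}, there is an absolute constant $w$ with the following property. On every finite set $U$ there are neighborhoods $\Gamma(i)\subseteq U$, for $i\in U$, that are symmetric ($i'\in\Gamma(i)$ iff $i\in\Gamma(i')$) and satisfy
\begin{equation}\label{eq:exp}
1\le|\Gamma(i)|\le w,\qquad \Big|\bigcup_{i\in S}\Gamma(i)\Big|\ge\min\{4|S|,|U|/2\}\quad\text{for all }S\subseteq U.
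\end{equation}
Indeed, take balls of a sufficiently large constant radius in an expander. Put $t=3w$.

\begin{lemma}\label{lem:share}
There are constants $g,\ell$ with $\ell\ge2$ and a linear map $E:\F_2^w\times\F_2^g\to\F_2^\ell$ such that:
\begin{enumerate}
\item[(i)] every vector in the image of $E$ has even weight;
\item[(ii)] $E(a,r)$ has weight at least $\ell/4$ whenever $a\ne0$;
\item[(iii)] for every $a$ and every set of at most $t$ coordinates, some $E(a,r)$ vanishes on that set.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g\ge w$ large and $\ell=16g$. Choose the columns of $E$ independently and uniformly among the vectors of even weight. Each nonzero input is mapped to a uniform vector of even weight, so (ii) fails with probability at most $2^{w+g}\cdot2e^{-\ell/8}$.

In the last $g$ columns, a fixed nonempty set of at most $t<\ell$ rows sums to zero with probability $2^{-g}$. So, except with probability $(\ell+1)^t2^{-g}$, any $t$ of these rows are linearly independent, which implies (iii). Both failure probabilities tend to zero as $g$ grows.
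\end{proof}

Set $p=\rho^{1/t}$ and $R=\lfloor1/p\rfloor$. We take $\rho_0$, and hence $p$, sufficiently small. Let $U_0,\dots,U_T$ be disjoint sets of Boolean variables with $|U_j|=(R\ell)^j$, each equipped with neighborhoods as in~\eqref{eq:exp}. The variable in $U_0$ is the \emph{root}. The $N=(R\ell)^T$ variables in $U_T$ are the \emph{leaves}. Note that $p^{-T}\le N\le(\ell/p)^T$.

For $j<T$, partition $U_{j+1}$ into blocks $O_{i,r}$ of size $\ell$, indexed by $(i,r)\in U_j\times[R]$. Each such pair defines a \emph{level-$j$ check}, with \emph{inputs} $\Gamma(i)$ and \emph{outputs} $O_{i,r}$. An assignment $z$ satisfies this check if
\[
z|_{O_{i,r}}\in E\big(z|_{\Gamma(i)},\F_2^g\big),
\]
where the input is extended by zeros to length $w$. Every variable is an input of at most $wR$ checks.

A \emph{codeword} is an assignment satisfying all these checks. Each check is a linear condition, so the codewords form a vector space. Both values of the root extend to codewords.

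\begin{lemma}\label{lem:robust}
Let $z$ be a codeword, and let $y$ be an assignment that differs from $z$ at the root. Suppose that $y$ violates a fraction $\delta_j$ of the level-$j$ checks and differs from $z$ on a fraction $e$ of the leaves. Then $e+\sum_{j<T}\delta_j\ge1/8$.
\end{lemma}
\begin{proof}
By linearity we may assume that $z=0$. Let $e_j$ be the fraction of ones of $y$ in $U_j$, so that $e_0=1$ and $e_T=e$. By~\eqref{eq:exp}, at least a fraction $\min\{4e_j,1/2\}$ of the level-$j$ checks have nonzero input. Each satisfied one has at least $\ell/4$ ones among its outputs. Hence $e_{j+1}\ge\min\{e_j,1/8\}-\delta_j/4$. It follows that $\min\{e_{j+1},1/8\}\ge\min\{e_j,1/8\}-\delta_j$, and we sum over $j$.
\end{proof}

\subsection{The hard instance}

Add variables $u_1,\dots,u_{2N}$. Independently and uniformly, choose a codeword $z$, a string $x\in\F_2^{2N}$, and a bijection $\phi:U_T\times\{1,2\}\to[2N]$. Let $b$ be the root value of $z$, which is a uniform bit. For each leaf $c$, put
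\[
a_c=x_{\phi(c,1)}\oplus x_{\phi(c,2)}\oplus z_c.
\]
Alice holds the checks $u_i=x_i$, each of weight $16$. Bob holds:
\begin{itemize}
\item the \emph{leaf checks} $u_{\phi(c,1)}\oplus u_{\phi(c,2)}\oplus c=a_c$, each of weight $16$;
\item all level-$j$ checks for $j<T$, each of integer weight $16N/(R|U_j|)$;
\item the check that the root is $0$, of weight $N$.
\end{itemize}

\begin{lemma}\label{lem:opt}
The minimum total weight of violated checks is $bN$, and it is attained by $(z,x)$.
\end{lemma}
\begin{proof}
The assignment $(z,x)$ violates weight $bN$, and every assignment with root value $b$ violates at least this much. Consider an assignment with the other root value. For each leaf $c$ on which it differs from $z$, it violates the leaf check of $c$ or Alice's check on $u_{\phi(c,1)}$ or $u_{\phi(c,2)}$. These triples of checks are disjoint. Each level has total weight $16N$, so Lemma~\ref{lem:robust} shows that the violated weight is at least $16N/8=2N$.
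\end{proof}

We now express the checks by conjunctions of two literals. A single literal $l$ is represented by $l\wedge d$ and $l\wedge\neg d$, where $d$ is a global dummy variable. This handles the unary checks.

Consider any other check, with predicate $P$ on variables $v_1,\dots,v_r$. For each $\alpha\in P^{-1}(1)$, introduce an \emph{auxiliary variable} $y_\alpha$. Include the conjunctions $y_\alpha\wedge[v_i=\alpha_i]$ for $i\in[r]$, and $r-1$ copies of the literal $\neg y_\alpha$. The best choice of $y_\alpha$ satisfies $r-1+\one[v=\alpha]$ of these, and $y_\alpha=\one[v=\alpha]$ is such a choice. Thus the maximum over the auxiliary variables is
\[
|P^{-1}(1)|(r-1)+P(v).
\]
A check of weight $\omega$ is represented by $\omega$ copies of these constraints, all using the same auxiliary variables.

A level-$j$ check has at most $A=2^{w+g}$ auxiliary variables. A leaf check has four, which we index by the leaf $c$ and the values of $u_{\phi(c,1)},u_{\phi(c,2)}$. The total weight of the checks is $(16T+49)N$, so $m=O(TN)$. By Lemma~\ref{lem:opt}, $\opt=V-bN$ for a fixed number $V$. We let $\sigma^*$ consist of $(z,x)$, the values $y_\alpha=\one[v=\alpha]$, and $d=0$.

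\subsection{Key properties of the advice}

Given the set of revealed variables, we make the following definitions, working from the leaves to the root.
\begin{itemize}
\item A leaf $c$ is \emph{blocked} if any of seven variables is revealed: $c$, $u_{\phi(c,1)}$, $u_{\phi(c,2)}$, or an auxiliary variable of its leaf check.
\item A level-$j$ check is \emph{bad} if one of its auxiliary variables is revealed or at least $t$ of its outputs are blocked.
\item A variable in $U_j$, for $j<T$, is \emph{blocked} if it is revealed or is an input of a bad check.
\end{itemize}

\begin{lemma}\label{lem:block}
For every $j$ and every $S\subseteq U_j$, all variables of $S$ are blocked with probability at most $p^{|S|}$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. Leaves are blocked independently, each with probability at most $7\rho\le p$.

Assume the claim for $U_{j+1}$, and let $\mathcal B$ be a set of level-$j$ checks. For each check in $\mathcal B$ to be bad, it needs a revealed auxiliary variable (at most $A$ choices) or a set of $t$ blocked outputs (at most $2^\ell$ choices). Distinct checks have disjoint outputs. Also, the revelation of their auxiliary variables is independent of which variables in $U_{j+1}$ are blocked. A union bound gives
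\[
\Pr[\text{all checks in $\mathcal B$ are bad}]\le\beta^{|\mathcal B|},\qquad \beta=A\rho+2^\ell p^t=(A+2^\ell)p^{3w}\le1.
\]

Suppose that $S\subseteq U_j$ is blocked. Then for some $S'\subseteq S$, all of $S\setminus S'$ is revealed and each variable of $S'$ is an input of a bad check. There are at most $(wR)^{|S'|}$ ways to select these checks, and at least $|S'|/w$ of the selected checks are distinct. Revelation in $U_j$ is independent of which level-$j$ checks are bad. Summing over $S'$, the probability is at most $(\rho+wR\beta^{1/w})^{|S|}$. Finally, for small $p$,
\[
\rho+wR\beta^{1/w}\le p^3+w(A+2^\ell)^{1/w}p^2\le p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hidden}
If the root is not blocked, there is a codeword $\zeta$ with root value $1$ that vanishes on all blocked variables and on all inputs and outputs of bad checks. Its number of nonzero leaves is even and at least $N/8$.
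\end{lemma}
\begin{proof}
Set the root to $1$ and proceed layer by layer. Suppose that $\zeta$ is defined on $U_j$ and vanishes on the blocked variables there. If a level-$j$ check has zero input, give it zero output. This covers every bad check, because all its inputs are blocked. Any remaining check has fewer than $t$ blocked outputs, so Lemma~\ref{lem:share}(iii) supplies an output vanishing on them.

The number of nonzero leaves is even by Lemma~\ref{lem:share}(i). It is at least $N/8$ by Lemma~\ref{lem:robust}, applied to $\zeta$ and the zero codeword.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Only (3) remains. Consider a protocol that determines $b$ with error at most $1/3$.

Record which variables are revealed, referring to $u_{\phi(c,i)}$ by the pair $(c,i)$. Call this record the \emph{pattern}. Since variables are revealed independently with equal probability, the pattern is independent of $(z,x,\phi)$. It determines which variables are blocked.

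By Lemma~\ref{lem:block}, the root is blocked with probability at most $p\le1/6$. So we can fix a pattern with unblocked root for which the conditional error is at most $2/5$. Take $\zeta$ from Lemma~\ref{lem:hidden}, and let $F$ be its set of nonzero leaves. Write
\[
z=z^0\oplus b\zeta.
\]
Then $z^0$ is a uniform codeword with root value $0$, independent of $b$. By averaging, we can keep the error at most $2/5$ while also fixing $z^0$, and fixing $\phi(c,i)$ and $x_{\phi(c,i)}$ for all $c\notin F$ and $i\in\{1,2\}$.

These choices determine all the advice:
\begin{itemize}
\item A revealed variable in a layer has the same value in $z$ as in $z^0$.
\item A revealed auxiliary variable of a level-$j$ check depends only on variables where $\zeta$ vanishes.
\item A revealed variable $u_i$, or a revealed auxiliary variable of a leaf check, belongs to a blocked leaf. That leaf is outside $F$, so the variable and its value have been fixed.
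\end{itemize}
They also determine $a_c$ for $c\notin F$.

What remains random is a uniform string $x$ on the other $2|F|$ indices, a uniform perfect matching of these indices given by $\phi$, and the uniform bit $b$. These are independent. For each $c\in F$, Bob sees
\[
a_c\oplus z^0_c=x_{\phi(c,1)}\oplus x_{\phi(c,2)}\oplus b.
\]
This is the uniform distribution for Boolean Hidden Matching with $|F|$ edges. Since $|F|$ is even and at least $N/8$, Fact~\ref{fact:bhm} gives the bound $\Omega(\sqrt N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use three reductions. The third is what allows $\eps$ to be close to $1/2$.

\begin{lemma}\label{lem:red}
A \tand\ instance with $m$ constraints can be transformed, one constraint at a time, into each of the following:
\begin{enumerate}
\item[(a)] a simple \kand\ instance of value $\opt$, for any $k\ge3$;
\item[(b)] a multigraph with maximum cut $2\opt+5m$;
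\item[(c)] for any $\rho,\rho'\in(0,1)$, a \tand\ instance with $\kappa m$ constraints and value $\opt+\kappa'm$, where $\kappa,\kappa'$ depend only on $\rho,\rho'$.
\end{enumerate}
In each case, public coins turn $\rho$-subset advice for the original instance into $\rho'$-subset advice for a possibly random optimal solution of the new one. Here $\rho'=\rho$ in (a), and $1-(1-\rho')^2=\rho$ in (b).
\end{lemma}
\begin{proof}
(a) Pad every constraint. Different copies receive different new variables, so the result is simple. Extend the optimal assignment by zeros.

(b) Create a vertex for each literal and one further vertex $o$. Replace $l\wedge l'$ by the edges $\{l,o\}$, $\{l',o\}$, $\{l,\neg l'\}$, together with two copies each of $\{l,\neg l\}$ and $\{l',\neg l'\}$.

Suppose that $x_i$ and $\neg x_i$ lie on the same side of a cut. Moving $\neg x_i$ gains two edges for each constraint containing the variable and loses at most two. So some maximum cut separates every literal from its negation. In such a cut, call a literal true if it is opposite $o$. The seven edges above then contribute $4+l+l'+\one[l=l']=5+2ll'$.

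Put $o$ on side $0$. The advice for the two vertices of a variable depends on its value only if at least one of them is revealed. This has probability $1-(1-\rho')^2=\rho$, so that advice can be generated from the original advice.

(c) Replace each variable $x_i$ by $2K+1$ bits, with $K$ chosen below. Let $X_i$ be their sum minus $K$. Negating all these bits replaces $X_i$ by $1-X_i$. Replace the constraint $x_i\wedge x_j$ by the function
\[
G=X_iX_j-(K+1)\big(X_i(X_i-1)+X_j(X_j-1)\big),
\]
and treat negated literals by negating the corresponding bits.

The function $G$ is a sum of integer-valued functions of two bits each. After adding a constant, each summand is a nonnegative integer combination of the four conjunctions on its two bits. Hence $G+\kappa'$ counts the satisfied constraints in a list of $\kappa$ conjunctions, where $\kappa,\kappa'$ depend only on $K$.

Suppose that $X_i$ is at distance $\Delta\ge1$ from $\{0,1\}$, and move it to the nearer of these values. In each affected function, the product term changes by at most $(K+1)\Delta$. The penalty decreases by $(K+1)\Delta(\Delta+1)$. So some optimum has all $X_i\in\{0,1\}$, and the new value is $\opt+\kappa'm$.

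For the new optimal assignment, choose the bits of each $x_i$ independently and uniformly subject to $X_i=\sigma_i^*$. Let $P_0,P_1$ be the distributions of the $\rho'$-subset advice on these bits when $X_i=0,1$. At an outcome in the support of $P_0$ that shows $n_0$ zeros and $n_1$ ones, the likelihood ratio is
\[
\frac{P_1}{P_0}=\frac{K+1-n_0}{K+1-n_1}.
\]
Under $P_0$, both $n_0/K$ and $n_1/K$ tend to $\rho'<1$ in probability as $K\to\infty$. So the ratio tends to $1$ in probability, and the total variation distance tends to $0$.

Choose $K$ so that this distance is at most $\rho$. Then $P_a=(1-\rho)Q+\rho Q_a$ for some distributions $Q,Q_0,Q_1$. Sample from $Q_{\sigma_i^*}$ if $x_i$ is revealed, and from $Q$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\eps\le\rho_0/4$, apply Proposition~\ref{prop:core} with $\rho=4\eps$. Otherwise apply it with $\rho=\rho_0$, followed by Lemma~\ref{lem:red}(c) with $\rho'=1-(1-2\eps_1)^2$. In both cases $\log(1/\rho)=\Theta(\log(1/\eps))$, and the players can generate subset advice of rate $1-(1-2\eps)^2$.

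Now apply reduction (a) or (b), or neither, according to the target problem. The players can generate $2\eps$-subset advice, and hence an $\eps$-accurate oracle, for the resulting instance. Its value is either $V'$ or at most $V'-N$, according to the original value. Here $V'\le C_1TN$ is a fixed number and $C_1$ depends only on $\eps_1$.

Take $T=\lfloor1/(2C_1\eta)\rfloor$. Then $\eta V'<N$, so a $(1-\eta)$-approximation distinguishes the two cases. Alice runs the streaming algorithm on her constraints and sends its memory to Bob, who completes the run. By Proposition~\ref{prop:core}, the memory has $\Omega(\sqrt N)$ bits. For small enough $\eta_0$, this is at least $\eps^{-c/\eta}$.

The number of variables is $O(kTN)\le k\eps^{-C/\eta}$, with $k=2$ for the binary problems. Unused variables extend the result to larger $n$.
\end{proof}

\section{The necessity of an accurate estimate of $\eps$}

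We prove Theorem~\ref{thm:unknown}. Put
\[
p=\frac{1-\eps/\eps'}2\in[25\eta,1/2),\qquad N=\Big\lfloor\frac n{10k}\Big\rfloor,\qquad W=2\Big\lfloor\frac{pN}8\Big\rfloor.
\]
Our assumption on $n$ ensures $pN\ge40$, and so $pN/8\le W\le pN/4$.

An instance is specified by a string $\tau\in\F_2^{2N}$, held by Alice, and a perfect matching $M$ on $[2N]$ with a bit $a_{ij}$ on each edge, held by Bob. Its main variables are $u_1,\dots,u_{2N}$ and a switch $s$. It consists of the following conjunctions, each padded to $k$ literals:
\begin{itemize}
\item $s\wedge[u_i=\tau_i]$ for each $i\in[2N]$;
\item $s\wedge[u_i=\alpha]\wedge[u_j=\alpha\oplus a_{ij}]$ for each $\{i,j\}\in M$ and $\alpha\in\F_2$;
\item $3N-W$ copies of $\neg s$.
\end{itemize}
The instance is simple and has at most $10kN\le n$ variables. Call an edge \emph{consistent} if $a_{ij}=\tau_i\oplus\tau_j$.

\begin{lemma}\label{lem:switch}
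If all edges are consistent, then $\opt=3N$, attained by $s=1$ and $u=\tau$. If $2W$ edges are inconsistent, then $\opt=3N-W$, attained by every assignment with $s=0$.
\end{lemma}
\begin{proof}
Every assignment with $s=0$ satisfies exactly $3N-W$ constraints. With $s=1$, each edge and its two endpoints contribute at most three, and at most two if the edge is inconsistent. Setting $u=\tau$ earns three on each consistent edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
We solve Boolean Hidden Matching with $W$ edges. Let $x$ be Alice's string and $b$ the hidden bit.

\emph{The public sample.} Independently, the players draw a uniform string $\sigma\in\F_2^{2N}$, a string $e\in\F_2^{2N}$ of independent Bernoulli($p$) bits, and a uniform perfect matching $M$ with its edges listed in random order. Put $\mu_{ij}=e_i\oplus e_j$ on each edge, and call the edge \emph{mixed} if $\mu_{ij}=1$.

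Edges are mixed independently with probability $2p(1-p)\ge p$. By a Chernoff bound, at least $2W$ edges are mixed except with probability $e^{-pN/8}<0.01$. In the exceptional case the players skip the next step. Otherwise, let $U$ be the set of endpoints of the first $2W$ mixed edges.

\emph{Embedding the input.} We double the vertices of the input, as in~\cite{BS15}. Each vertex $v$ gives two vertices $(v,\alpha)$, for $\alpha\in\F_2$, which Alice labels $x_v\oplus\alpha$. An input edge $\{v,v'\}$ with bit $a=x_v\oplus x_{v'}\oplus b$ gives Bob the two edges
\[
\{(v,\alpha),\ (v',\alpha\oplus a\oplus1)\},\qquad\alpha\in\F_2.
\]
The endpoint labels of each new edge sum to $1\oplus b$.

The players identify the $4W$ new vertices with $U$ by a public uniform bijection. Alice overwrites $e|_U$ by her labels. Bob overwrites the $2W$ selected edges by his edges, keeping $\mu_{ij}=1$ on them. They then form the instance with
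\[
\tau=\sigma\oplus e,\qquad a_{ij}=\sigma_i\oplus\sigma_j\oplus\mu_{ij}.
\]
The label of $u_i$ is $Y_i=\sigma_i\oplus\xi_i$, where the $\xi_i$ are public independent Bernoulli($1/2-\eps'$) bits. All other variables receive public uniform labels.

\emph{The case $b=0$.} All edges are consistent. We claim that overwriting preserves the distribution of $(e,M)$. Condition on $U$, the positions of the selected edges in the list, and the rest of $(e,M)$. The original configuration on $U$ is then uniform among labeled, ordered matchings in which every edge is mixed. Permutations of $U$ act transitively on these configurations, so the embedded configuration is also uniform. This proves the claim.

Since $\sigma$ is uniform and independent of $(e,M)$, the string $e$ is independent of $(\tau,M)$, which determines the instance. Given the instance, the bits $Y_i\oplus\tau_i=e_i\oplus\xi_i$ are therefore independent. Each equals $0$ with probability $1/2+(1-2p)\eps'=1/2+\eps$. So the labels of the $u_i$ are $\eps$-accurate for the optimum $s=1$, $u=\tau$.

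\emph{The case $b=1$.} Outside the exceptional case, exactly $2W$ edges are inconsistent. By Lemma~\ref{lem:switch}, the assignment $s=0$, $u=\sigma$ is optimal. The labels of the $u_i$ are $\eps'$-accurate for it.

\emph{Conclusion.} In both cases, give the padding variables and unused variables independent uniform values in the optimal assignment. Their labels then have the correct distribution. The uniform label of $s$ is within total variation distance $\eps'\le1/8$ of the correct one.

Since $W\ge25\eta N/8>3\eta N$, a $(1-\eta)$-approximation distinguishes $3N$ from $3N-W$. The resulting protocol has error at most $1/3+1/8+0.01<0.47$. By Fact~\ref{fact:bhm}, the algorithm uses $\Omega(\sqrt W)=\Omega(\sqrt{\eta n/k})$ bits.
\end{proof}

\section{Conclusion}

For every fixed arity $k\ge3$, we have shown that the space complexity of estimating a Boolean Max-CSP from noisy predictions is $(1/\eps)^{\Theta(1/\eta)}$, and that uniform sampling attains it. The accuracy to which $\eps$ must be known is $1\pm\Theta(\eta)$, at least for $\eps\le1/8$. Two questions remain.
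\begin{enumerate}
\item Does a constant-factor estimate of $\eps$ suffice at arity two? Our switch construction uses a third literal in each edge constraint.
\item How does the exponent depend on $k$ and $q$? Our algorithm gives $O(k^2q^k/\eta)$, while the exponent in our lower bound does not grow with either parameter.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{ABNNR92} N. Alon, J. Bruck, J. Naor, M. Naor, and R. Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans. Inf. Theory}, 1992.
\bibitem{ABF26} A. Azarmehr, S. Behnezhad, and S. Ferrante. Single-pass streaming CSPs via two-tier sampling. arXiv:2604.01575, 2026.
\bibitem{BS15} M. Bury and C. Schwiegelshohn. Sublinear estimation of weighted matchings in dynamic data streams. \emph{ESA}, 2015.
\bibitem{CCGHV07} H. Chen, R. Cramer, S. Goldwasser, R. de Haan, and V. Vaikuntanathan. Secure computation from random error correcting codes. \emph{EUROCRYPT}, 2007.
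\bibitem{CDGLP24} V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, and D. Panigrahi. Learning-augmented approximation algorithms for maximum cut and related problems. \emph{NeurIPS}, 2024.
\bibitem{DPV25} Y. Dong, P. Peng, and A. Vakilian. Learning-augmented streaming algorithms for approximating MAX-CUT. \emph{ITCS}, 2025.
\bibitem{DPVVX26} Y. Dong, P. Peng, A. Vakilian, S. Velusamy, and X. Xu. Learning-augmented streaming algorithms for approximating Boolean Max-CSPs. arXiv:2610.19460, 2026.
\bibitem{FMW26} Y. Fei, D. Minzer, and S. Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.
\bibitem{GKKRW08} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, and R. de Wolf. Exponential separation for one-way quantum communication complexity, with applications to cryptography. \emph{SIAM J. Comput.}, 2008.
\bibitem{GMM25} S. Ghoshal, K. Makarychev, and Y. Makarychev. Constraint satisfaction problems with advice. \emph{SODA}, 2025.
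\bibitem{Got14} D. Gottesman. Fault-tolerant quantum computation with constant overhead. \emph{Quantum Inf. Comput.}, 2014.
\bibitem{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 2006.
\bibitem{JST11} H. Jowhari, M. Sa\u{g}lam, and G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. \emph{PODS}, 2011.
\bibitem{KKS15} M. Kapralov, S. Khanna, and M. Sudan. Streaming lower bounds for approximating MAX-CUT. \emph{SODA}, 2015.
\bibitem{KK19} M. Kapralov and D. Krachun. An optimal space lower bound for approximating MAX-CUT. \emph{STOC}, 2019.
\bibitem{KK15} D. Kogan and R. Krauthgamer. Sketching cuts in graphs and hypergraphs. \emph{ITCS}, 2015.
\bibitem{LW86} N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{McD89} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
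\bibitem{STV26} N. G. Singer, M. Tulsiani, and S. Velusamy. Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731, 2026.
\bibitem{VY11} E. Verbin and W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. \emph{SODA}, 2011.
\end{thebibliography}

\appendix
\section{Additional technical preliminaries}\label{app}

\begin{fact}[Bounded differences~\cite{McD89}]\label{fact:bd}
Let $X$ be a function of independent random variables that changes by at most $c_i$ when the $i$-th variable changes. Then $\Pr[|X-\E X|\ge a]\le2\exp(-2a^2/\sum_ic_i^2)$ for every $a>0$.
\end{fact}

\begin{fact}[$\ell_0$-sampling~\cite{JST11}]\label{fact:l0}
Suppose that a dynamic stream defines a nonempty subset of a universe of size $U$. Using $\poly(\log(U/\beta))$ bits, one can output an element whose distribution is within total variation distance $\beta$ of uniform on that subset.
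\end{fact}

\begin{fact}[Expanders; see~\cite{HLW06}]\label{fact:exp}
There are absolute constants $d$ and $\alpha>0$ such that, for every $N\ge1$, some $N$-vertex graph of maximum degree at most $d$ has the following property. Every set $S$ of at most $N/2$ vertices has at least $\alpha|S|$ neighbors outside $S$.
\end{fact}

In \emph{Boolean Hidden Matching} with $W$ edges, Alice has $x\in\F_2^{2W}$. Bob has a perfect matching on $[2W]$ and, for each edge $\{i,j\}$, the bit $x_i\oplus x_j\oplus b$. He must find the common bit $b$ after one message from Alice.

\begin{fact}[\cite{VY11}; see also~\cite{GKKRW08}]\label{fact:bhm}
For even $W$, every public-coin protocol for this problem with error at most $0.49$ sends $\Omega(\sqrt W)$ bits. This holds also when the error is averaged over independent uniform choices of $x$, the matching, and $b$.
\end{fact}

The version for uniform inputs follows from the usual worst-case statement. With public coins, the players can permute the vertices, reorder and orient the edges, add a uniform string to $x$, and add a uniform bit to $b$. This makes any input uniform. A constant number of independent repetitions then reduces the error to any desired constant.

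\end{document}
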